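\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ob}{\overline{\Omega}}

\title{Global well-posedness and counterion condensation for the Poisson--Nernst--Planck system with point charges of arbitrary strength in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the planar Poisson--Nernst--Planck system with no-flux boundary conditions and permanent charge $-2\pi\sum_j\alpha_j\delta_{x_j}$. For $|\alpha_j|<2\sqrt2-2$, Hsieh and Yu proved local well-posedness in weighted $L^2$ spaces and global existence for small data. We prove global existence and uniqueness for all values of the $\alpha_j$ and all non-negative data in $L^1$. The solution is the limit of the solutions with mollified charges. The concentrations remain functions if $|\alpha_j|\le2$ for all $j$, and this range is sharp. At a stronger charge, counterions form a Dirac mass at once. This mass grows as long as the net strength exceeds $2$, and we determine the total mass that eventually condenses.
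\end{abstract}

\noindent{\bf Mathematics Subject Classification.} 35K51, 35K67, 35R06.

\noindent{\bf Keywords.} Poisson--Nernst--Planck system, Point charges, Global well-posedness, Counterion condensation.

\section{Introduction}

The Poisson--Nernst--Planck (PNP) system describes ions that diffuse and drift in the field generated by themselves and by a fixed background charge. For two monovalent species, with the physical constants normalized, it reads
\begin{align}
\partial_tc_n&=\nabla\cdot(\nabla c_n-c_n\nabla\phi),\label{eq_n}\\
\partial_tc_p&=\nabla\cdot(\nabla c_p+c_p\nabla\phi),\\
\Delta\phi&=c_n-c_p-c_f
\end{align}
in $\Omega\times(0,\infty)$, where $\Omega\subset\mathbb R^2$ is a smooth bounded domain. The unknowns are the anion concentration $c_n$, the cation concentration $c_p$ and the potential $\phi$. When the permanent charge $c_f$ is absent or regular, global solvability in the plane is classical \cite{BHN94,GG86}. Our subject is the case of point charges,
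\begin{align}
c_f=-2\pi\sum_{j=1}^m\alpha_j\delta_{x_j},
\end{align}
with distinct $x_j\in\Omega$ and real $\alpha_j\ne0$. With $\mathbf n$ the outer normal and $g$ a given smooth function, we impose
\begin{gather}
c_n(\cdot,0)=c_{n,0}\ge0,\qquad c_p(\cdot,0)=c_{p,0}\ge0,\\
(\nabla c_n-c_n\nabla\phi)\cdot\mathbf n=(\nabla c_p+c_p\nabla\phi)\cdot\mathbf n=0,\quad\phi=g\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

The closest earlier work is that of Hsieh and Yu \cite{HY22}. They use the unknowns $u=c_n/w$ and $v=wc_p$, where the weight $w$ behaves like $|x-x_j|^{\alpha_j}$ near $x_j$. Assuming $|\alpha_j|<2\sqrt2-2$, they obtain for non-negative $(u_0,v_0)\in L^2_w\times L^2_{1/w}$ a unique local solution, which is non-negative and satisfies
\begin{align}\label{HYclass}
u\in L^\infty_tL^2_w\cap L^2_tH^1_w,\qquad v\in L^\infty_tL^2_{1/w}\cap L^2_tH^1_{1/w}.
\end{align}
The existence time depends only on a bound for the norms of the data, and the solution is global if these norms are small. They suggest that the range of charges might be enlarged to $|\alpha_j|\le2$.

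We reach that range, with no smallness assumption and with data that are only integrable. We then show that the problem remains well posed for all stronger charges, provided that ions are allowed to accumulate at the points $x_j$.

\begin{rmk}
Biler and Nadzieja \cite{BN97} studied a related problem with one species and one point charge, using limits of approximations as solutions. Radial solutions were studied by Nadzieja and Raczy\'nski \cite{NR98}. For the Keller--Segel system with a Dirac source, Tello and Winkler \cite{TW13} constructed radial measure-valued solutions. We know of no earlier well-posedness theorem for \eqref{eq_n}--\eqref{bc}, without symmetry, outside the range of \cite{HY22}.
\end{rmk}

\begin{rmk}
The threshold $2$ is well known at equilibrium. It underlies Manning's theory of counterion condensation \cite{M69}. For Poisson--Boltzmann type equations it was analyzed by V\'azquez \cite{V83} and Rubinstein \cite{R86}. Stationary solutions of the present problem were constructed for $|\alpha_j|\le2$ in \cite{HY20}. Theorem \ref{thm_cond} below is a time-dependent counterpart of these results.
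\end{rmk}

\subsection{Reformulation}

Let $S=\{x_1,\dots,x_m\}$, $\Omega_*=\Ob\setminus S$ and $d(x)=\dist(x,S)$. The index $i$ ranges over $\{n,p\}$, and we put
\[
z_n=-1,\qquad z_p=1,\qquad a_{ij}=z_i\alpha_j .
\]
Thus $x_j$ attracts species $i$ exactly when $a_{ij}>0$. As in \cite{HY22}, let $G$ solve $\Delta G=2\pi\sum_j\alpha_j\delta_{x_j}$ with $G=g$ on $\partial\Omega$. The weight above is $w=e^G$. Let $\Gamma$ be the Dirichlet Green function of $-\Delta$. We describe the ions by finite non-negative measures
\begin{align}\label{measures}
\mu_i(t)=c_i(\cdot,t)\,dx+2\pi\sum_{j=1}^mq_{ij}(t)\delta_{x_j},
\end{align}
and the potential by
\begin{align}\label{potential}
\phi=G+\psi,\qquad\psi(x,t)=\int\Gamma(x,y)\,d(\mu_p(t)-\mu_n(t))(y).
\end{align}

\begin{defn}\label{def_sol}
A pair \eqref{measures}, with $\phi$ given by \eqref{potential}, is a weak solution of \eqref{eq_n}--\eqref{bc} on $[0,T]$ if the following conditions hold.
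\begin{itemize}
\item[(a)] $\mu_i$ is weak-$*$ continuous from $[0,T]$ to $C(\Ob)^*$, and $\mu_i(0)=c_{i,0}\,dx$.
\item[(b)] $c_i$ is continuous on $\Omega_*\times(0,T]$, and $\nabla c_i\in L^2_{\rm loc}(\Omega_*\times(0,T])$.
\item[(c)] For every $\zeta\in C^\infty(\Ob)$ that is constant near each $x_j$,
\[
\frac d{dt}\int\zeta\,d\mu_i=-\int_\Omega(\nabla c_i+z_ic_i\nabla\phi)\cdot\nabla\zeta\,dx\quad\text{in }\mathcal D'(0,T).
\]
\end{itemize}
A weak solution is admissible if
\begin{align}\label{adm}
q_{ij}(t)\le(a_{ij}-2)_+\quad\text{for all }i,\,j,\,t.
\end{align}
\end{defn}

Condition (c) says that the equations hold away from $S$ and that no mass is lost at $S$. Condition \eqref{adm} says that only counterions condense, and that they never reduce the net strength of a charge below $2$. If all $|\alpha_j|\le2$, it says that there are no atoms.

This definition is justified by the following \emph{regularized problem}. Fix a radial function $0\le J\in C_c^\infty(B_1)$ of integral one. Replace $\delta_{x_j}$ by $\eps^{-2}J((\cdot-x_j)/\eps)$, and replace $c_{i,0}$ by bounded non-negative functions $c^\eps_{i,0}$ that converge to $c_{i,0}$ in $L^1(\Omega)$. We write $G_\eps$ for the counterpart of $G$, and $c_i^\eps$ for the solution, which is global by Lemma \ref{lem_reg}.

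\subsection{Main results}

The first theorem gives global well-posedness.

\begin{thm}\label{thm_main}
Let $\alpha_1,\dots,\alpha_m$ be any non-zero real numbers, and let $c_{n,0},c_{p,0}\in L^1(\Omega)$ be non-negative. Then \eqref{eq_n}--\eqref{bc} has an admissible solution on $[0,\infty)$, and it is the only admissible solution on any interval $[0,T]$. It satisfies $c_i\in C([0,\infty);L^1(\Omega))$ and
\begin{align}\label{main_bound}
c_i(x,t)\le C_\tau\,d(x)^{-2}\quad\text{for }t\ge\tau>0,
\end{align}
where $C_\tau$ depends on the initial data only through a bound for their mass. Moreover, as $\eps\to0$, we have $c_i^\eps\to c_i$ locally uniformly in $\Omega_*\times(0,\infty)$, and $c^\eps_i(\cdot,t)\,dx\to\mu_i(t)$ weak-$*$ for every $t\ge0$.
\end{thm}

The second theorem describes the solution at the point charges.

\begin{thm}\label{thm_cond}
The solution in Theorem \ref{thm_main} has the following properties.
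\begin{itemize}
\item[(i)] Each $q_{ij}$ is continuous and non-decreasing. If $c_{i,0}\not\equiv0$, it is strictly increasing as long as $q_{ij}<a_{ij}-2$.
\item[(ii)] For each species,
\[
\lim_{t\to\infty}\mu_i(t)(S)=\min\Big\{\|c_{i,0}\|_{L^1(\Omega)},\ 2\pi\sum_{j=1}^m(a_{ij}-2)_+\Big\}.
\]
\item[(iii)] If $(a_{ij})_+<k<2$, then $|x-x_j|^kc_i$ is bounded near $x_j$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
\begin{itemize}
\item[(i)] If $|\alpha_j|\le2$ for all $j$, there is a unique global weak solution without atoms. If $|\alpha_j|>2$ for some $j$ and both species are present, there is no such solution on any interval $[0,T]$.
\item[(ii)] If $|\alpha_j|<2\sqrt2-2$ for all $j$, the solution of Hsieh and Yu exists in the class \eqref{HYclass} on every finite time interval, whatever the size of the data.
\end{itemize}
\end{cor}

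\subsection{Remarks and discussion}

\begin{itemize}
\item[(i)] The class \eqref{HYclass} is too small for the full range $|\alpha_j|\le2$. Take $\Omega=B_1$, $g=0$ and a single charge $\alpha_1=-a\in(-2,0)$ at the origin. Then
\[
c_p=0,\qquad c_n=\frac{4(2-a)^2|x|^{-a}}{(2-|x|^{2-a})^2}
\]
is a stationary solution. Here $u=|x|^ac_n$ always lies in $L^2_w$, but it lies in $H^1_w$ only for $a<4/3$.
\item[(ii)] Several of our tools are known. These are the free energy \cite{BHN94,GG86}, the maximum principle for $\max\{c_n,c_p\}$ (see \cite{CIL22}), universal bounds by rescaling (see \cite{PQS07}), and the symmetrized second moment (see \cite{SS01}). The mass in a disc is the usual unknown in radial problems \cite{NR98,TW13}. We apply comparison arguments to it without symmetry. This is possible because, by Harnack's inequality, the field is almost radial wherever a sufficiently flat barrier touches. The other main ingredient is a weighted $L^1$ estimate, which gives uniqueness even at the threshold.
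\item[(iii)] We do not study the convergence of the densities to a stationary profile, nor whether the bound \eqref{adm} is reached in finite time.
\end{itemize}

Section \ref{sec_2} contains the a priori estimates. Theorem \ref{thm_main} is proved in Section \ref{sec_3}, and Theorem \ref{thm_cond} and Corollary \ref{cor} in Section \ref{sec_4}. A linear estimate is deferred to the Appendix.

We write $\sigma=c_n+c_p$, $\rho=c_p-c_n$ and $\mu=\mu_n+\mu_p$. Mass is conserved, and $M\ge1$ is a bound for the total mass. Constants $C$ may depend on $\Omega$, $g$, $J$, $M$ and the charges, but never on $\eps$. We fix $r_0\le1$ such that the discs $B_{4r_0}(x_j)$ are disjoint and lie in $\Omega$. We also fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and put $\chi_\ell=\chi(\cdot/\ell)$.

\section{A priori estimates}\label{sec_2}

In this section a \emph{solution} is either a weak solution, in which case $\eps=0$ and $G_0=G$, or a solution of the regularized problem with $0<\eps<r_0/4$. Put $d_\eps=\max\{d,\eps\}$. Off $S$ we have $|\nabla G_\eps|\le C/d_\eps$ and $|\Delta G_\eps|\le C/d_\eps^2$.

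\subsection{Estimates away from the point charges}

We use the following classical facts; see \cite{AS67}, \cite[Chapter VI]{L96} and \cite{LSU68}.

\begin{lem}\label{lem_lin}
Let $c\ge0$ be a weak solution of $c_t=\nabla\cdot(\nabla c+c\,\mathbf b)$.
\begin{itemize}
\item[(i)] Let $x_0\in\Ob$ and $R\le\operatorname{diam}\Omega$. Suppose that the equation holds in $Q_R=(B_R(x_0)\cap\Omega)\times(t_0-R^2,t_0]$, with no flux on $\partial\Omega$ and $|\mathbf b|\le K/R$. Then
\[
\sup_{Q_{R/2}}c\le C_KR^{-2}\sup_{t_0-R^2<t\le t_0}\int_{B_R(x_0)\cap\Omega}c\,dx .
\]
The same bound holds for a scale-invariant H\"older norm of $c$ on $Q_{R/2}$.
\item[(ii)] Suppose that the equation holds in $U\times(t_1,t_2]$, with $U$ open and connected and $|\mathbf b|\le K$. For compact sets $U'\subset U$ and $I\subset(t_1,t_2)$ we have $\max_{U'\times I}c\le C\min_{U'}c(\cdot,t_2)$, where $C$ depends only on $K$ and these sets.
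\end{itemize}
\end{lem}

The Green function satisfies (see \cite{CZ95})
\begin{align}\label{green}
0\le\Gamma(x,y)\le C\log\Big(2+\frac{\dist(x,\partial\Omega)}{|x-y|}\Big),\qquad|\nabla_x\Gamma(x,y)|\le\frac C{|x-y|}.
\end{align}
Its regular part $\Gamma+\frac1{2\pi}\log|x-y|$ is smooth as long as one variable stays away from $\partial\Omega$. Hence $\nabla\phi$ is continuous on $\Omega_*$ for positive times. By local regularity, $c_i\in W^{2,1}_{q,\rm loc}$ in $\Omega\setminus S$ for all $q<\infty$, so $\nabla c_i$ is continuous there. With $i'$ the other species,
\begin{align}\label{nondiv}
\partial_tc_i=\Delta c_i+z_i\nabla\phi\cdot\nabla c_i+c_i(c_{i'}-c_i+z_i\Delta G_\eps).
\end{align}
By density, test functions may depend on time. If $\partial_{\mathbf n}\zeta=0$, then
\begin{align}\label{weak}
\frac d{dt}\int\zeta\,d\mu_i=\int\zeta_t\,d\mu_i+\int c_i(\Delta\zeta-z_i\nabla\phi\cdot\nabla\zeta)\,dx.
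\end{align}

Suppose that $\mu(t)$ has a density at most $KR^{-2}$ on $B_{R/2}(x)$. For a Borel set $U$, splitting the integral at $|x-y|=\frac R2(\mu(U)/M)^{1/2}$ gives
\begin{align}\label{pot1}
\int_U\frac R{|x-y|}\,d\mu(y)\le C_K\,\mu(U)^{1/2}.
\end{align}
Consequently, for all $L\ge1$,
\begin{align}\label{pot2}
R|\nabla\psi(x)|\le C_K\big(\mu(B_{LR}(x))^{1/2}+L^{-1}\big).
\end{align}

\begin{lem}\label{lem_univ}
There are $m_0>0$ and $C$ with the following property. Let $x_0\in\Ob$ and $0<R\le\min\{\sqrt{t_0},d_\eps(x_0)\}$. Suppose that either
\begin{itemize}
\item[(a)] $B_R(x_0)\subset\Omega$, or
\item[(b)] $\mu(t)(B_R(x_0))\le m_0$ for $t_0-R^2/4\le t\le t_0$.
\end{itemize}
Then $\sigma(x_0,t_0)\le CR^{-2}$.
\end{lem}

\begin{proof}
Put $U=\max\{c_n,c_p\}$ and $\delta(x,t)=R/2-\max\{|x-x_0|,\sqrt{t_0-t}\}$. Let $(y,s)$ maximize $\delta^2U$ on $\{x\in\Ob,\ t\le t_0,\ \delta\ge0\}$. We may assume that the maximum is positive. Set $\ell=U(y,s)^{-1/2}$ and $L=\delta(y,s)/\ell$. Since $R^2U(x_0,t_0)\le4L^2$, it suffices to bound $L$. Assume $L\ge4$. For $0<k<L$,
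\begin{align}\label{pick}
U\le\ell^{-2}(1-k/L)^{-2}\quad\text{if }|x-y|\le k\ell,\ \ 0\le s-t\le k^2\ell^2 .
\end{align}
By \eqref{pot2}, $|\nabla\phi|\le C/\ell$ on the cylinder with $k=L/4$. In case (b), Lemma \ref{lem_lin}(i) on the cylinder with $k=1$ gives $1\le Cm_0$, which is false for small $m_0$.

In case (a), suppose that $L\to\infty$ along a sequence of solutions and points. The functions $\ell^2c_i(y+\ell x,s+\ell^2t)$ are locally bounded in $W^{2,1}_q$, and $\ell^2\Delta G_\eps\to0$. By \eqref{nondiv} and \eqref{pick}, a subsequence converges to functions $0\le\hat c_i\le1$ on $\mathbb R^2\times(-\infty,0]$, of mass at most $M$, which satisfy
\[
\partial_t\hat c_i=\Delta\hat c_i+z_i\mathbf b\cdot\nabla\hat c_i+\hat c_i(\hat c_{i'}-\hat c_i)
\]
with $\mathbf b$ bounded. For one species $\hat c_i(0,0)=1$. The function $W=1-\hat c_i\ge0$ satisfies $W_t-\Delta W-z_i\mathbf b\cdot\nabla W+W\ge0$. The strong maximum principle gives $\hat c_i\equiv1$, contradicting the mass bound.
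\end{proof}

By case (a) and \eqref{pot2}, every solution satisfies
\begin{align}\label{near}
d^2\sigma+d|\nabla\phi|\le C\quad\text{where }0<d\le\min\{r_0,\sqrt t\}.
\end{align}
For a weak solution on $[0,T]$, weak-$*$ continuity implies that (b) holds at all times for all sufficiently small discs meeting $\partial\Omega$. Hence, with $R=\min\{\sqrt t,d(x)\}$,
\begin{align}\label{global_bd}
R^2\sigma+R|\nabla\phi|\ \text{ is bounded on }\Omega_*\times(0,T].
\end{align}
Since $\mu(0)$ has no atoms, $\sup_x\mu(t)(B_r(x))\to0$ as $(r,t)\to(0,0)$. Lemma \ref{lem_lin}(i) and \eqref{pot2} therefore give
\begin{align}\label{small_time}
\sup_{x\in\Omega_*}\big(R^2\sigma+R|\nabla\psi|\big)\to0\quad\text{as }t\to0 .
\end{align}

\begin{lem}\label{lem_reg}
The regularized problem has a unique global solution that is bounded on finite time intervals. For every $\tau>0$ it satisfies $d_\eps^2\sigma+d_\eps|\nabla\phi|\le C_\tau$ on $\Ob\times[\tau,\infty)$.
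\end{lem}

\begin{proof}
We have $\|\nabla\psi\|_\infty\le C\|\rho\|_\infty$. The usual contraction argument with the Neumann heat semigroup thus gives a unique bounded local solution. It is non-negative and continues as long as it stays bounded. So it suffices to prove the estimate on the interval of existence. Below, $t\ge\tau/4$ and constants depend on $\tau$.

Lemma \ref{lem_univ}(a) gives $\sigma\le C\dist(x,\partial\Omega\cup S)^{-2}$. Put
\[
\xi=1-\sum_j\chi_{r_0}(\cdot-x_j),\qquad\psi_1=\int\Gamma(\cdot,y)\,\xi\rho\,dy,\qquad V=\phi-\psi_1 .
\]
This bound and \eqref{green} imply $|\psi_1|\le C$ in $\Omega$ and $|\nabla V|\le C$ on $\operatorname{supp}\xi$. Also $\sigma$, $\nabla\psi_1$ and $\nabla\phi$ are bounded on $\operatorname{supp}\nabla\xi$. Let $h_i=\log c_i+z_i\psi_1$ and
\[
\mathcal F=\sum_i\int\xi(c_i\log c_i-c_i)+\frac12\int|\nabla\psi_1|^2,\qquad\mathcal D=\sum_i\int\xi c_i|\nabla h_i|^2 .
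\]
Testing the equations with $\xi h_i$, first with $\log(c_i+\delta)$ in place of $\log c_i$, we get
\begin{align*}
\mathcal F'&=-\mathcal D-\sum_iz_i\int\xi c_i\nabla h_i\cdot\nabla V-\sum_i\int h_i(\nabla c_i+z_ic_i\nabla\phi)\cdot\nabla\xi\\
&\le-\tfrac12\mathcal D+C.
\end{align*}
Here we used the identity
\[
\int h_i\nabla c_i\cdot\nabla\xi=-\int(c_i\log c_i-c_i)\Delta\xi-z_i\int c_i\nabla\cdot(\psi_1\nabla\xi).
\]

Since $\psi_1$ is bounded, $e^{h_i}$ is comparable to $c_i$. Apply the inequality $\|f\|_{L^4}^4\le C\|f\|_{L^2}^2\|f\|_{H^1}^2$ to $f=e^{h_i/2}$ on $\{d>r_0\}$. This gives $\int\xi c_i^2\le C(1+\mathcal D)$. Moreover $\int|\nabla\psi_1|^2=\int\xi\rho\psi_1\le C$ and $c\log c\le c^{3/2}$. Hence $\mathcal F_+^2\le C(1+\mathcal D)$, and
\[
\mathcal F'\le C-\mathcal F_+^2/C .
\]
It follows that $\mathcal F\le C$ for $t\ge\tau/2$, whatever the value of $\mathcal F(\tau/4)$. So $\sigma$ is uniformly integrable near $\partial\Omega$ for $t\ge\tau/2$. Lemma \ref{lem_univ} and \eqref{pot2} finish the proof.
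\end{proof}

\subsection{Estimates near a point charge}\label{sec_22}

Fix $j$. After a translation, and after exchanging the species and changing the sign of $\phi$ if necessary, we may assume
\[
x_j=0,\qquad\alpha_j=-a<0 .
\]
The anions are then the counterions. Write $r=|x|$, $D=r\partial_r$ and
\[
N(r,t)=\frac{\mu_n(t)(B_r)}{2\pi},\qquad P(r,t)=\frac{\mu_p(t)(B_r)}{2\pi},\qquad E=-x\cdot\nabla\phi .
\]
For $r>0$ the functions $N$ and $P$ are continuous in $t$. As $r\downarrow0$ they decrease to the normalized atoms $N_0(t)$ and $P_0(t)$, which are therefore upper semicontinuous. We often use the following consequence of compactness. If $N_0<k$ on a compact time interval, then $N(r,\cdot)<k$ on that interval for small $r$. The same holds for $P$.

For $t>0$ we have $N,P\in C^{2,1}$, and computing the flux through $\partial B_r$ gives
\begin{align}\label{NP}
r^2N_t=D^2N+(E_n-2)DN,\qquad r^2P_t=D^2P-(E_p+2)DP .
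\end{align}
Here $E_i(r,t)$ is the average of $E$ over $\partial B_r$ with weight $c_i$, or the plain average if $c_i$ vanishes on this circle.

For $L\ge2$ let $m_L(r,t)=\mu(t)(\{r/L<|y|<Lr\})$. Let $\theta_\eps(r)=\int_{B_{r/\eps}}J\in[0,1]$ and $\theta_0=1$. Then
\[
E=a\theta_\eps(r)+\frac1{2\pi}\int\frac{x\cdot(x-y)}{|x-y|^2}\,d(\mu_p-\mu_n)(y)+O(r).
\]
The kernel is $1+O(1/L)$ for $|y|\le r/L$ and $O(1/L)$ for $|y|\ge Lr$. Using \eqref{pot1} in between, we obtain for $r\le\min\{r_0,\sqrt t\}$
\begin{align}\label{gauss}
|E-a\theta_\eps+N-P|\le C\big(r+L^{-1}+m_L(r,t)^{1/2}\big).
\end{align}
In particular, consider a weak solution, and let $\delta\le1/2$ and $r_1\le\min\{r_0,\sqrt t\}$. Taking $L=1/\delta$ shows that
\begin{align}\label{gauss2}
\begin{split}
&\mu_n(t)(B_{r_1}\setminus\{0\})+\mu_p(t)(B_{r_1})\le\delta\\
&\qquad\Longrightarrow\quad|E-a+N_0(t)|\le C\sqrt\delta\ \text{ for }r\le\delta r_1 .
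\end{split}
\end{align}
The next lemma controls the field when the anions are only known to be scarce on one circle.

\begin{lem}\label{lem_har}
\begin{itemize}
\item[(i)] Given $L\ge2$ and $\delta>0$, there is $\gamma>0$ with the following property. If $4Lr\le\min\{r_0,\sqrt t\}$ and $DN(r,t)\le\gamma$, then $r^2c_n\le\delta$ on $\{r/L\le|y|\le Lr\}\times[t-r^2,t]$. The same holds for $P$ and $c_p$.
\item[(ii)] Given $\eta>0$, there are $L\ge2$ and $\gamma>0$ such that $|E_n-a\theta_\eps+N|\le\eta$ at every point $(r,t)$ where
\[
4Lr\le\min\{r_0,\sqrt t\},\qquad DN(r,t)\le\gamma,\qquad P(Lr,t)\le\gamma .
\]
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{near}, $c(y,s)=r^2c_n(ry,t+r^2s)$ solves a linear equation on $\{1/(2L)<|y|<2L\}\times(-2,0]$, with both $c$ and the drift bounded by $C_L$. The mean of $c(\cdot,0)$ on the unit circle is $DN(r,t)$. Lemma \ref{lem_lin}(ii) gives $c\le C_{L,h}\gamma$ on the smaller annulus for $-1\le s\le-h$. The H\"older estimate covers $-h\le s\le0$. Choosing first $h$ and then $\gamma$ small proves (i). For (ii), use \eqref{gauss}, choosing first $L$ large and then $\gamma$ small.
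\end{proof}

\begin{lem}\label{lem_comp}
Let $0\le t_1<t_2$ and $\Pi_\beta=\{(r,t):0<r\le\sqrt{\beta(t-t_1)},\ t_1<t\le t_2\}$.
\begin{itemize}
\item[(i)] Let $b,\beta>0$, and let $W\in C^{2,1}(\Pi_\beta)$ satisfy $W\le M$ and $\limsup_{r\to0}\sup_tW\le0$. Suppose that $r^2W_t\le D^2W-(b+\beta)DW$ wherever $W>0$ and $0<DW\le bM$. Then
\[
W\le M\Big(\frac{r^2}{\beta(t-t_1)}\Big)^{b/2}\quad\text{in }\Pi_\beta .
\]
\item[(ii)] Suppose that species $i$ of a weak solution has no atom at $0$ on $[t_1,t_2]$, and that $z_i\,x\cdot\nabla\phi\le A$ in some $\Pi_\beta$. If $A<k<2$, then
\[
c_i\le C(t-t_1)^{k/2-1}r^{-k}\quad\text{for }r\le\min\{r_0,\sqrt{t-t_1}\},\ t\le t_2,
\]
where $C$ also depends on $A$, $k$, $\beta$ and $t_2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $h$ be the claimed bound. A positive supremum of $W-h$ would be attained at a point with $0<r^2<\beta(t-t_1)$. There $DW=bh\le bM$, $D^2W\le b^2h$ and $r^2W_t\ge r^2h_t\ge-b\beta h/2$. The hypothesis gives $r^2W_t\le-b\beta h$, a contradiction.

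(ii) Decrease $\beta$ so that $\beta\le\min\{1,k-A,r_0^2/t_2\}$. By \eqref{NP}, part (i) applies to $N$ or $P$ with $b=2-k$. If $16r^2\le\beta(t-t_1)$, apply Lemma \ref{lem_lin}(i) with $R=r/2$. Otherwise use \eqref{near}.
\end{proof}

For the rest of this section we consider weak solutions only. We first show that condensed ions do not leave.

\begin{lem}\label{lem_mono}
Let $0<\eta<1$, and let $\gamma$ be as in Lemma \ref{lem_har}(ii). If $t_1>0$ and $P_0<\gamma$ on $[t_1,t_2]$, then $N_0(t_2)\ge\min\{N_0(t_1),a-2-2\eta\}$.
\end{lem}

\begin{proof}
Let $k$ be this minimum, and assume $k>0$. Choose $r_1$ with $4Lr_1\le\min\{r_0,\sqrt{t_1}\}$ and $P(Lr_1,\cdot)\le\gamma$ on $[t_1,t_2]$. Put $b=\min\{\eta,\gamma/a\}$ and $K=(2a+3)/r_1^2$. For $\lambda>0$ consider
\[
W=N+\lambda\big[(r_1/r)^b+(r/r_1)^2+K(t-t_1)\big]\quad\text{on }(0,r_1]\times[t_1,t_2].
\]
Suppose that $\min W<k$. The minimum is not attained at $t=t_1$. Nor is it attained at $r=r_1$, where $DW>0$. At the minimum point, $N<k$ and $DN\le\lambda b(r_1/r)^b\le bk\le\gamma$. So Lemma \ref{lem_har}(ii) gives $2+\eta\le E_n\le a+1$ there. By \eqref{NP},
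\begin{align*}
0&\ge r^2W_t-D^2W-(E_n-2)DW\\
&=\lambda\big[Kr^2+b(E_n-2-b)(r_1/r)^b-2E_n(r/r_1)^2\big]>0 .
\end{align*}
This contradiction shows $W\ge k$. Let $\lambda\to0$ and then $r\to0$.
\end{proof}

We call a weak solution \emph{admissible at $0$} on a time interval if $P_0=0$ and $N_0\le(a-2)_+$ there. By Lemma \ref{lem_mono} and $N_0(0)=0$, the function $N_0$ is non-decreasing on such an interval. To exclude jumps we need two estimates. The first is effective when the net strength $a-N_0$ is at most $2$, and the second when it exceeds $2$.

\begin{lem}\label{lem_vir}
Let $Z_\ell=|x|^2\chi_\ell$ and $L\ge2$. On an interval where the solution is admissible at $0$ and $\ell\le\min\{r_0,\sqrt t\}$,
\[
\frac d{dt}\int Z_\ell\sigma\,dx\ge\frac1C\Big(\int_{B_{\ell/2}}\sigma\,dx\Big)^2-C\Big((a-N_0-2)_++\ell+\frac1L+m_L(\ell,t)\Big).
\]
\end{lem}

\begin{proof}
Test \eqref{weak} with $(1-\chi_\delta)Z_\ell$, and let $\delta\to0$ using \eqref{near}. With $A=a-N_0(t)>0$, we have in $B_\ell$
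\[
\nabla\phi=-A\frac x{|x|^2}-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\rho(y)\,dy+O(1).
\]
The resulting double integral converges absolutely by \eqref{pot1}. Symmetrizing it gives
\begin{align*}
\frac d{dt}\int Z_\ell\sigma={}&\int\sigma\Delta Z_\ell+A\int\rho\,\frac{x\cdot\nabla Z_\ell}{|x|^2}+O(\ell)\\
&+\frac1{4\pi}\iint\frac{(x-y)\cdot(\nabla Z_\ell(x)-\nabla Z_\ell(y))}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy .
\end{align*}
The last kernel is bounded. It equals $2$ on $B_{\ell/2}\times B_{\ell/2}$, and it is $O(1/L)$ if $\max\{|x|,|y|\}\ge L\ell$. Let $2\pi N'$ and $2\pi P'$ be the integrals of $c_n$ and $c_p$ over $B_{\ell/2}$. The right-hand side is then
\[
2\pi\big[(4-2A)N'+(4+2A)P'+(N'-P')^2\big]+O\big(\ell+L^{-1}+m_L(\ell,t)\big).
\]
Finally, $(N'+P')^2\le M\big[4P'+(N'-P')^2\big]$.
\end{proof}

\begin{lem}\label{lem_bdd}
Let the solution be admissible at $0$ on $[0,t_0)$, where $0<t_0\le\infty$. If $a-N_0(t_0-)>2$, then $\sigma$ is bounded on $B_{r_0}\times[t'',t_0)$ for some $t''<t_0$.
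\end{lem}

\begin{proof}
Fix $2<s<A<a-N_0(t_0-)$. Choose $t_1\in(0,t_0)$ with $N_0(t_0-)-N_0(t_1)$ sufficiently small, and fix $t_1<t'<t''<t_0$. Let $t_2\in(t'',t_0)$. By compactness and \eqref{gauss2}, there is $r_2>0$ such that $E\ge A$ on $B_{r_2}\times[t_1,t_2]$. The radius $r_2$ and the constants $K$, $K'$ below may depend on $t_2$.

Lemma \ref{lem_comp}(ii) with $k=-s$ bounds $r^{-s}c_p$. Hence, for some $K>0$,
\begin{align}\label{Kbd}
r^{-s}c_p\le K,\qquad s(s-E)r^{-s-2}\le K\qquad\text{on }B_{r_0}\times[t',t_2].
\end{align}
Let $\mathcal H=\partial_t-\Delta+\nabla\phi\cdot\nabla$. By \eqref{nondiv}, $\mathcal H(e^{-Kt}c_n)\le0$ on this set. Put $h=(r^2+(2A-4)(t-t'))^{-1}$. In $B_{r_2}$ we have
\[
\mathcal Hr^{-s}=s(E-s)r^{-s-2}\ge0,\qquad\mathcal Hh=h^2(2E-2A+8-8r^2h)\ge0 .
\]
Since $c_n=O(r^{-2})=o(r^{-s})$, comparison on annuli gives $e^{-Kt}c_n\le K'h+\lambda r^{-s}$ for every $\lambda>0$. Thus $\sigma(\cdot,t'')$ is bounded on $B_{r_0}$.

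Let $K_0$ be the supremum of $\sigma$ on $B_{r_0}\times\{t''\}$ and on $\partial B_{r_0}\times[t'',t_0)$. It is finite by Lemma \ref{lem_univ}(a), and it does not depend on $t_2$. Consider
\[
U=\max\{c_n-\lambda r^{-s},c_p\}-2\lambda K(t-t'')\quad\text{for }0<r\le r_0,\ t''\le t\le t_2 .
\]
We have $\limsup_{r\to0}\sup_tU\le0$. If $\sup U>K_0$, the supremum is therefore attained at a point with $0<r<r_0$ and $t>t''$. If $c_n-\lambda r^{-s}\ge c_p$ there, then $c_n(c_p-c_n)\le0$, and \eqref{Kbd} gives
\[
\mathcal H(c_n-\lambda r^{-s}-2\lambda Kt)<0
\]
near the point. Otherwise $c_p(c_n-c_p)\le\lambda K$ there, and
\[
(\partial_t-\Delta-\nabla\phi\cdot\nabla)(c_p-2\lambda Kt)<0
\]
near the point. Both cases contradict the strong maximum principle. So $U\le K_0$. Let $\lambda\to0$ and $t_2\uparrow t_0$.
\end{proof}

\begin{lem}\label{lem_jump}
If a weak solution on $[0,t_0]$ is admissible at $0$ on $[0,t_0)$, then $P_0(t_0)=0$ and $N_0(t_0)=N_0(t_0-)$.
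\end{lem}

\begin{proof}
By upper semicontinuity, it suffices to show that
\[
\Theta=N_0(t_0)-N_0(t_0-)+P_0(t_0)
\]
vanishes. If $a-N_0(t_0-)>2$, Lemma \ref{lem_bdd} gives $(N+P)(r,t)\le N_0(t_0-)+O(r^2)$, uniformly for $t<t_0$ near $t_0$. Letting $t\uparrow t_0$ and $r\to0$ gives $\Theta=0$.

Suppose that $a-N_0(t_0-)\le2$. Since $\int_0^{r_0}D(N+P)\,dr/r<\infty$, there are $\ell_k\to0$ with $D(N+P)(\ell_k,t_0)\to0$. Let $I_k=[t_0-\ell_k^2,t_0]$. For each $L$, Lemma \ref{lem_har}(i) shows that $m_L(\ell_k,\cdot)\to0$ uniformly on $I_k$. By \eqref{weak} and \eqref{near}, the oscillation of $\int\chi_{\ell_k}d\mu(t)$ on $I_k$ tends to zero. Therefore
\[
\int_{B_{\ell_k/2}}\sigma(\cdot,t)\,dx\to2\pi\Theta\quad\text{uniformly for }t\in I_k\setminus\{t_0\}.
\]
Also $\ell_k^{-2}\int Z_{\ell_k}\sigma\le ML^{-2}+m_L(\ell_k,t)$. Averaging Lemma \ref{lem_vir} over $I_k$ and letting $k\to\infty$ gives $\Theta^2\le C/L$. Let $L\to\infty$.
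\end{proof}

\begin{cor}\label{cor_adm}
For an admissible solution on $[0,T]$, each $q_{ij}$ is continuous and non-decreasing. If $(a_{ij})_+<k<2$, then $t^{1-k/2}|x-x_j|^kc_i$ is bounded for $|x-x_j|\le\min\{r_0,\sqrt t\}$.
\end{cor}

\begin{proof}
The function $N_0$ is non-decreasing and upper semicontinuous, hence right-continuous. It is left-continuous by Lemma \ref{lem_jump}. By Dini's theorem, $N-N_0$ and $P$ tend to zero uniformly as $r\to0$. Given $\delta>0$, \eqref{gauss2} thus yields $\beta>0$ such that
\begin{align}\label{Elimit}
|E-a+N_0(t)|\le\delta\quad\text{for }r^2\le\beta t,\ t\le T.
\end{align}
In particular $-\delta\le E\le a+\delta$ there. Apply Lemma \ref{lem_comp}(ii) with $t_1=0$.
\end{proof}

\section{Global well-posedness}\label{sec_3}

In this section we prove Theorem \ref{thm_main}.

\subsection{Existence}\label{sec_31}

We show that every sequence $\eps\to0$ has a subsequence along which the regularized solutions converge to an admissible solution.

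\medskip\noindent{\it Step 1. Compactness.}
By Lemmas \ref{lem_reg} and \ref{lem_lin}(i), a subsequence of $c_i^\eps$ converges locally uniformly on $\Omega_*\times(0,\infty)$. The local energy inequality bounds $\nabla c_i^\eps$ in $L^2_{\rm loc}$ of this set. The test functions in \eqref{weak} are dense in $C(\Ob)$. Hence $c_i^\eps\,dx$ is weak-$*$ equicontinuous on $[\tau,\infty)$ for each $\tau>0$.

For $\zeta\in C_c^\infty(\Omega\setminus S)$, Lemma \ref{lem_univ}(a) and \eqref{pot2} give
\[
\Big|\frac d{dt}\int\zeta c_i^\eps\,dx\Big|\le C_\zeta(1+t^{-1/2}).
\]
Mass is conserved, and the data carry uniformly little mass near $S\cup\partial\Omega$. So equicontinuity also holds at $t=0$. We may therefore assume that $c_i^\eps\,dx\to\mu_i(t)$ weak-$*$, locally uniformly in $t\ge0$. Then $\nabla\phi^\eps\to\nabla\phi$ locally uniformly on $\Omega_*\times(0,\infty)$. The limit is a global weak solution and satisfies \eqref{main_bound}.

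It remains to check \eqref{adm} at each point. We use the notation of Section \ref{sec_22}.

\medskip\noindent{\it Step 2. If $0<t_1<t_2$ and $P_0=0$ on $[t_1,t_2]$, then $N_0(t_2)\le(a-2)_+$.}
Fix $\eta>0$, take $L$ and $\gamma$ from Lemma \ref{lem_har}(ii), and put $k=(a-2)_++2\eta$. Choose $r_1$ with $4Lr_1\le\min\{r_0,\sqrt{t_1}\}$ and $P(2Lr_1,\cdot)<\gamma$ on $[t_1,t_2]$. For small $\eps$ we then have $P^\eps(Lr_1,\cdot)\le\gamma$ on this interval. Choose $b,\beta>0$ with
\[
bM\le\gamma,\qquad b+\beta\le\eta,\qquad\beta(t_2-t_1)\le r_1^2 .
\]
At a point of $\Pi_\beta$ where $N^\eps>k$ and $DN^\eps\le bM$, Lemma \ref{lem_har}(ii) gives $E_n^\eps-2\le a-k+\eta-2\le-\eta$. Moreover $N^\eps\to0$ uniformly in $t$ as $r\to0$. So Lemma \ref{lem_comp}(i) applies to $N^\eps-k$ and gives
\[
N^\eps(r,t_2)\le k+M\Big(\frac{r^2}{\beta(t_2-t_1)}\Big)^{b/2}.
\]
Let $\eps\to0$, then $r\to0$, and then $\eta\to0$.

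\medskip\noindent{\it Step 3. $P_0\equiv0$.}
Suppose that $t_0=\sup\{t:P_0=0\text{ on }[0,t]\}$ is finite. By Step 2 and Lemma \ref{lem_jump}, the solution is admissible at $0$ on $[0,t_0]$. By upper semicontinuity, $P_0(t)\to0$ as $t\downarrow t_0$. Likewise $N_0(t)\to N_0(t_0)$. Indeed, the lower bound is trivial if $N_0(t_0)=0$, and it follows from Lemma \ref{lem_mono} otherwise. Given $\delta>0$, we can thus find $r_1>0$ and $t_2>t_0$ such that
\[
\mu_n(t)(B_{r_1}\setminus\{0\})+\mu_p(t)(B_{r_1})\le\delta,\qquad a-N_0(t)\ge\min\{a,2\}-\delta
\]
on $[t_0,t_2]$. Put $b=\frac12\min\{a,2\}$ and fix $\delta$ small. For each $t_1\in(t_0,t_2)$, \eqref{gauss2} gives $r_2>0$ with $E\ge b$ on $B_{r_2}\times[t_1,t_2]$.

Let $\Phi$ be smooth, concave and non-decreasing, with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. The function $\zeta=\chi_{r_2}\Phi(\lambda r^{-b})$ is constant near $0$. In $B_{r_2/2}$,
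\[
\Delta\zeta-\nabla\phi\cdot\nabla\zeta\le\lambda b(b-E)r^{-b-2}\Phi'(\lambda r^{-b})\le0,
\]
and elsewhere the left-hand side is $O(\lambda)$. Using \eqref{weak} and letting $\lambda\to0$, we obtain $P_0(t)\le P_0(t_1)$ for $t\in[t_1,t_2]$. Letting $t_1\downarrow t_0$ gives $P_0=0$ on $[t_0,t_2]$, a contradiction.

Steps 2 and 3 show that the limit is admissible.

\subsection{Uniqueness}\label{sec_32}

For $a\in\mathbb R$ and $0<\eta<1/2$ define
\[
\kappa(a)=a_++2\eta\quad\text{if }a<2,\qquad\kappa(a)=2+\eta\quad\text{if }a\ge2 .
\]
For sufficiently small $\eta$, the exponent $\kappa=\kappa(a)$ satisfies
\begin{align}\label{kappa}
\kappa(\kappa-a)<\tfrac14,\qquad\kappa<2\ \text{ if }a<2,\qquad\kappa<a\ \text{ if }a>2 .
\end{align}
The following linear estimate is proved in the Appendix.

\begin{lem}\label{lem_dual}
Assume \eqref{kappa}, let $0<T\le1$, and put $\mathcal L=\Delta-a|x|^{-2}x\cdot\nabla$. Let $\nu(t)=f(\cdot,t)\,dx+q(t)\delta_0$, where $q$ is bounded and $q\equiv0$ if $a\le2$. Let $F$ be a vector field such that $(1+r^{\kappa-2})(|f|+r|F|)\in L^1(B_1\times(0,T))$. Suppose that
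\[
\int_0^T\Big(\int\zeta_t\,d\nu+\int(f\mathcal L\zeta-F\cdot\nabla\zeta)\,dx\Big)dt=0
\]
for all $\zeta\in C_c^\infty(B_1\times[0,T))$ that are independent of $x$ near $x=0$. Then, with $C$ independent of $T$,
\begin{align*}
\int_0^T\!\!\int_{B_{1/2}}r^{\kappa-2}|f|\le C\int_0^T\Big(&\int_{B_1\setminus B_{1/2}}|f|+\int_{B_1}r^{\kappa-1}|F|\\
&+\mathbf 1_{\{a=2\}}\Big|\int\chi\,x\cdot F\,dx\Big|\Big)dt .
\end{align*}
\end{lem}

Let $\mu_i$ and $\tilde\mu_i$ be admissible solutions with the same data. Suppose that they agree up to a time $t_0$. Remove the atoms present at $t_0$ from both, and replace $\alpha_j$ by $\alpha_j-\sum_iz_iq_{ij}(t_0)$. This leaves the potentials unchanged. Since atoms are non-decreasing, we obtain two admissible solutions for the new charges, with the same $L^1$ data at time $t_0$. By weak-$*$ continuity, it therefore suffices to prove uniqueness for a short time.

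Fix $\eta$ so that \eqref{kappa} holds for all $a=a_{ij}$. For $\ell\le r_0$ put $\omega_\ell=\min\{1,d/\ell\}$. In a power of $\omega_\ell$, the symbol $\kappa_i$ stands for $\kappa(a_{ij})$ on $B_\ell(x_j)$. Constants may now depend on the two solutions. Interpolating between \eqref{small_time} and Corollary \ref{cor_adm} with $k=(a_{ij})_++\eta/2$, we find that, as $t\to0$,
\begin{align}\label{small}
c_i+\tilde c_i\le o(1)\,t^{-1}\omega_{\sqrt t}^{\,\eta-\kappa_i},\qquad|\nabla\psi|+|\nabla\tilde\psi|\le o(1)\,t^{-1/2}\omega_{\sqrt t}^{-1}.
\end{align}
Where $a_{ij}\ge2$, this is just \eqref{small_time}. Put
\[
\nu_i=\mu_i-\tilde\mu_i,\qquad f_i=c_i-\tilde c_i,\qquad F_i=c_i\nabla\psi-\tilde c_i\nabla\tilde\psi .
\]
Then $\nu_i(0)=0$, and $\partial_t\nu_i=\nabla\cdot(\nabla f_i+z_if_i\nabla G+z_iF_i)$ in the sense of \eqref{weak}. With $\vartheta\in(0,1)$ to be chosen, define
\begin{align*}
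Y_\ell(t)&=\sum_i\int\omega_\ell^{\kappa_i-2}|f_i|\,dx+\sum_{i,j}\Big|\int\chi_\ell(x-x_j)\,d\nu_i\Big|,\\
X(\ell)&=\ell^{-2}\int_0^{\vartheta^2\ell^2}Y_\ell(t)\,dt,\\
\mathcal N_\ell(t)&=\frac1\ell\sum_i\int\omega_\ell^{\kappa_i-1}|F_i|\,dx+\frac1{\ell^2}\sum_{a_{ij}=2}\Big|\int\chi_\ell(x-x_j)\,(x-x_j)\cdot F_i\,dx\Big|.
\end{align*}
By \eqref{small}, the mass bound and $\kappa_i\ge2\eta$, we have $Y_\ell(t)\le C(\ell^2/t)^{1-\eta}$ for $t\le\ell^2$. Hence $X$ is bounded for small $\ell$. The same bounds show that $(1+\omega_\ell^{\kappa_i-2})(|f_i|+d|F_i|)$ is integrable on $\Omega\times(0,\ell^2)$.

\medskip\noindent{\it Step 1. There is $\vartheta$ such that, for small $\ell$,}
\begin{align}\label{step1}
X(\ell)\le C\int_0^{\vartheta^2\ell^2}\mathcal N_\ell\,dt .
\end{align}
Write $T=\vartheta^2\ell^2$ and $X_{\rm out}=\ell^{-2}\sum_i\int_0^T\int_{\{d>\ell/2\}}|f_i|$. In this step constants do not depend on $\vartheta$. Rescale $B_\ell(x_j)$ to the unit disc and apply Lemma \ref{lem_dual} with $a=a_{ij}$. The smooth part of $\nabla G$ is included in $F$ and contributes at most $C\ell X(\ell)$. The second sum in $Y_\ell$ is estimated by testing with $\chi_\ell(\cdot-x_j)$. Together these give
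\[
X(\ell)\le CX_{\rm out}+C\ell X(\ell)+C\int_0^T\mathcal N_\ell\,dt .
\]

Next let $h\in C_c^\infty(\{x\in\Omega:d>\ell/2\}\times(0,T))$ with $|h|\le1$. Solve $\zeta_t+\Delta\zeta=-\ell^{-2}h$ in $\Omega$, with $\partial_{\mathbf n}\zeta=0$ and $\zeta(\cdot,T)=0$. The gradient bound for the Neumann heat semigroup gives $|\zeta|+\ell|\nabla\zeta|\le C\vartheta$. Test with $(1-\sum_j\chi_{\ell/2}(\cdot-x_j))\zeta$. On its support $d\ge\ell/4$, so $|\nabla G|\le C/\ell$. Taking the supremum over $h$ yields
\[
X_{\rm out}\le C\vartheta X(\ell)+C\int_0^T\mathcal N_\ell\,dt .
\]
Now \eqref{step1} follows for small $\vartheta$ and $\ell$. We fix this $\vartheta$.

\medskip\noindent{\it Step 2. If $\lambda\le\ell$ and $\vartheta^2\lambda^2/4\le t\le\vartheta^2\lambda^2$, then}
\begin{align}\label{step2}
\mathcal N_\ell(t)\le o(1)(\lambda/\ell)^\eta\lambda^{-2}Y_\lambda(t),
\end{align}
{\it where $o(1)\to0$ as $\ell\to0$, uniformly in $\lambda$ and $t$.}

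For such $t$, \eqref{small} holds with $\lambda$ in place of $\sqrt t$. Suppose that $0\le W\le o(1)\lambda^{-2}\omega_\lambda^{\eta-1}$ and $\int W\le C$. We claim that
\begin{align}\label{Wclaim}
\int W|\nabla(\psi-\tilde\psi)|\,dx\le o(1)\lambda^{-1}Y_\lambda .
\end{align}
Put $K(x,y)=\nabla_x\Gamma(x,y)-\sum_j\chi_\lambda(y-x_j)\nabla_x\Gamma(x,x_j)$. Then
\begin{align*}
\nabla(\psi-\tilde\psi)(x)={}&\sum_j\nabla_x\Gamma(x,x_j)\int\chi_\lambda(y-x_j)\,d(\nu_p-\nu_n)(y)\\
&+\int K(x,y)(f_p-f_n)(y)\,dy .
\end{align*}
We have $\sup_y\int W(x)|x-y|^{-1}dx\le o(1)/\lambda$. On $\{d<\lambda\}$ this follows by direct integration, and on the complement from the bound $C\|W\|_\infty^{1/2}\|W\|_1^{1/2}$. Now take $x_j=0$ and $|y|\le\lambda/2$. Then
\[
|K(x,y)|\le\frac{C|y|}{|x||x-y|},\qquad\int_{\mathbb R^2}\frac{|y|\,|x|^{\eta-2}}{|x-y|}\,dx=C|y|^\eta .
\]
It follows that $\int W(x)|K(x,y)|\,dx\le o(1)\lambda^{-1}\omega_\lambda(y)^\eta$ for all $y$. Since $\omega_\lambda^\eta\le\omega_\lambda^{\kappa_i-2}$, this proves \eqref{Wclaim}.

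Write $F_i=f_i\nabla\psi+\tilde c_i\nabla(\psi-\tilde\psi)$. Use \eqref{small} for the first term, and \eqref{Wclaim} with $W=\omega_\lambda^{\kappa_i-1}\tilde c_i$ for the second. We get
\begin{align}\label{Fest}
\lambda^{-1}\int\omega_\lambda^{\kappa_i-1}|F_i|\,dx\le o(1)\lambda^{-2}Y_\lambda .
\end{align}
Since $\min\{\kappa_i,1\}\ge\eta$, we have $\ell^{-1}\omega_\ell^{\kappa_i-1}\le(\lambda/\ell)^\eta\lambda^{-1}\omega_\lambda^{\kappa_i-1}$. This bounds the first sum in $\mathcal N_\ell$.

For the second sum we may assume $x_j=0$ and $a_{nj}=2$. Decompose
\[
\chi_\ell F_n=(\chi_\ell-\chi_\lambda)F_n+\chi_\lambda F_p-\chi_\lambda(\rho\nabla\psi-\tilde\rho\nabla\tilde\psi).
\]
On the supports of the first two terms, $r/\ell^2\le C(\lambda/\ell)\lambda^{-1}\omega_\lambda^{\kappa_i-1}$ with $i=n$ and $i=p$ respectively. So \eqref{Fest} bounds their contributions.

Neither solution has an atom at $0$. By \eqref{global_bd} and \eqref{pot2}, $r|\nabla\psi|\to0$ as $r\to0$ at each fixed time. Integration by parts, with $\rho=-\Delta\psi$, therefore leaves no term at the origin:
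\[
\int\chi_\lambda\,\rho\,x\cdot\nabla\psi=\int\Big((\nabla\chi_\lambda\cdot\nabla\psi)(x\cdot\nabla\psi)-\tfrac12(x\cdot\nabla\chi_\lambda)|\nabla\psi|^2\Big).
\]
The same holds for $\tilde\psi$. By \eqref{small} and \eqref{Wclaim}, the third term contributes at most
\[
\frac C{\ell^2}\int_{B_\lambda\setminus B_{\lambda/2}}(|\nabla\psi|+|\nabla\tilde\psi|)\,|\nabla(\psi-\tilde\psi)|\,dx\le o(1)\,\ell^{-2}Y_\lambda .
\]
This proves \eqref{step2}.

\medskip\noindent{\it Step 3. Conclusion.}
Insert \eqref{step2} with $\lambda=2^{-k}\ell$ into \eqref{step1}:
\[
X(\ell)\le o(1)\sum_{k\ge0}2^{-k\eta}X(2^{-k}\ell).
\]
For small $\ell_0$, the finite number $\sup_{\ell\le\ell_0}X(\ell)$ is at most half of itself, so it is zero. Hence $\mu_i=\tilde\mu_i$ on $[0,\vartheta^2\ell_0^2]$.

\subsection{Proof of Theorem \ref{thm_main}}

Section \ref{sec_31} gives existence and \eqref{main_bound}. Section \ref{sec_32} gives uniqueness, and hence convergence of the whole family $c_i^\eps$. It remains to prove continuity in $L^1$.

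By Corollary \ref{cor_adm}, $\int c_i\,dx$ is continuous in $t$. For $t>0$ the claim thus follows from Scheff\'e's lemma. At $t=0$, let $\xi=1-\sum_j\chi_\delta(\cdot-x_j)$, and let $e^{t\Delta}$ be the Neumann heat semigroup. By \eqref{small_time}, $|\nabla\phi(\cdot,s)|=o(s^{-1/2})$ on $\operatorname{supp}\xi$. Testing \eqref{weak} with $\xi e^{(t-s)\Delta}h$, where $|h|\le1$, gives
\[
\|\xi c_i(\cdot,t)-e^{t\Delta}(\xi c_{i,0})\|_{L^1}\le\int_0^t(t-s)^{-1/2}\,o(s^{-1/2})\,ds\to0\quad\text{as }t\to0 .
\]
The mass of $(1-\xi)c_i(\cdot,t)$ is small for small $\delta$ and $t$. Hence $c_i(\cdot,t)\to c_{i,0}$ in $L^1(\Omega)$. \qed

\section{Condensation}\label{sec_4}

\begin{proof}[Proof of Theorem \ref{thm_cond}]
Part (iii) and the first sentence of (i) are contained in Corollary \ref{cor_adm}. For the rest we may take $i=n$ and use the notation of Section \ref{sec_22}.

We first show that if $t>0$ and $E\ge2$ on $B_{r_1}\times[t,t+s]$, then
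\begin{align}\label{absorb}
N_0(t+s)-N_0(t)\ge c(r_1,s)\int_{B_{r_1/2}}c_n(\cdot,t)\,dx
\end{align}
with $c(r_1,s)>0$. By \eqref{NP}, the non-negative function $W(x,\tau)=N(|x|,\tau)-N_0(t)$ satisfies $W_\tau\ge\Delta W$ for $0<|x|<r_1$. Fix a smooth $h_0\not\equiv0$ with $0\le h_0\le1$, supported in $\{r_1/2<|x|<r_1\}$. Let $h$ solve the heat equation in $B_{r_1}$, with zero boundary values and
\[
h(\cdot,t)=\big(N(r_1/2,t)-N_0(t)\big)h_0 .
\]
Comparison gives $h\le W+\lambda\log(r_1/r)$ for every $\lambda>0$. Letting $\lambda\to0$ and then $r\to0$ proves \eqref{absorb}.

Suppose that $c_{n,0}\not\equiv0$. Then $c_n>0$ in $\Omega\setminus S$ for all $t>0$. Otherwise Lemma \ref{lem_lin}(ii) would make $c_n$ vanish at all earlier times, contradicting the initial condition. If $N_0(t)<a-2$, then \eqref{Elimit} gives $E\ge2$ on $B_{r_1}\times[t,t+s]$ for small $r_1$ and $s$. So \eqref{absorb} completes the proof of (i).

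We turn to (ii). If $q_{nj}(t)\to(a_{nj}-2)_+$ for every $j$, the formula follows from conservation of mass. Otherwise there is a point $x_j=0$ with $a-N_0(\infty)>2$, and we must show that $\int c_n\,dx\to0$.

By Lemma \ref{lem_bdd} with $t_0=\infty$ and by \eqref{gauss2}, $E\ge2$ on a fixed disc $B_{r_1}$ for all large $t$. So \eqref{absorb} with $s=1$ gives $\int_{B_{r_1/2}}c_n\,dx\to0$. By \eqref{main_bound} and Lemma \ref{lem_lin}(i), there are $t_k\to\infty$ such that $c_i(\cdot,t_k+\cdot)$ converges locally uniformly on $\Omega_*\times[0,1]$ to an integrable function $\hat c_i$. Lemma \ref{lem_lin}(ii) shows that $\hat c_n=0$.

We claim that, at every point $x_l\in S$,
\begin{align}\label{noconc}
\lim_{\ell\to0}\limsup_{k\to\infty}\int_{t_k}^{t_k+1}\!\!\int_{B_{\ell/2}(x_l)}\sigma\,dx\,dt=0 .
\end{align}
If the limiting net strength at $x_l$ exceeds $2$, this follows from Lemma \ref{lem_bdd}. Otherwise integrate Lemma \ref{lem_vir} over $[t_k,t_k+1]$. The left-hand side is $O(\ell^2)$. The integral of $m_L(\ell,\cdot)$ converges to the integral of $\hat c_n+\hat c_p$ over an annulus, which tends to zero with $\ell$. Letting $k\to\infty$, $\ell\to0$ and $L\to\infty$, in this order, proves \eqref{noconc}.

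Together with $\hat c_n=0$, this gives $\int_{t_k}^{t_k+1}\int_\Omega c_n\,dx\,dt\to0$. Since $\int_\Omega c_n\,dx$ is non-increasing, it tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A weak solution without atoms is admissible. So (i) follows from Theorems \ref{thm_main} and \ref{thm_cond}(i).

For (ii), let $(u,v)$ be the local solution of \cite{HY22}, and put $c_n=wu$ and $c_p=v/w$. Since $w^{\pm1}\in L^1(\Omega)$, the weak formulation of \cite{HY22} gives (a) and (c) of Definition \ref{def_sol}, without atoms. By \eqref{HYclass}, $c_i\in L^\infty_tL^2\cap L^2_tH^1$ locally in $\Omega_*$. Hence $\nabla\phi\in L^\infty_tL^q$ locally for all $q<\infty$, and (b) follows from the De Giorgi--Nash--Moser theory. Thus $(c_n,c_p)$ is the solution of Theorem \ref{thm_main}.

Near $x_j$, the integrands of $\|u\|^2_{L^2_w}$ and $\|v\|^2_{L^2_{1/w}}$ are comparable to $|x-x_j|^{a_{ij}}c_i^2$. By Theorem \ref{thm_cond}(iii), they are $O(|x-x_j|^{-|\alpha_j|-\delta})$ for every $\delta>0$. With \eqref{main_bound}, this bounds both norms on compact subsets of $(0,\infty)$. The local existence theorem of \cite{HY22} can therefore be iterated up to any finite time.
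\end{proof}

\section{Appendix}

We prove Lemma \ref{lem_dual} by duality. All auxiliary functions below are smooth for $0<r<2$ and $0\le t\le T$, and vanish for $t$ near $T$.

\medskip\noindent{\it Step 1. A backward problem.}
Let $b,k\in\mathbb R$, $\Lambda\ge0$ and $|h|\le Cr^{k-2}$. Assume that either
\begin{itemize}
\item[(A)] $k(k-b)<\Lambda$, or
\item[(B)] $\Lambda=0$, $k(k-b)<1/4$, and $h$ has mean zero on every circle $\partial B_r$.
\end{itemize}
Then there is a function $U$, radial if $h$ is radial, such that
\begin{align}\label{back}
U_t+\Delta U-\frac br\,U_r-\frac\Lambda{r^2}\,U=-h,\qquad|U|+r|\nabla U|\le Cr^k .
\end{align}
To see this, solve the equation in $\{\delta<r<2\}$ with zero lateral and terminal values. We have $(\Delta-br^{-1}\partial_r)r^k=k(k-b)r^{k-2}$. So in case (A) a multiple of $r^k$ is a barrier.

In case (B), $U$ has mean zero on circles. Let $x\mapsto x^*$ be the reflection in a line through $0$, and choose the polar angle so that this line is $\theta=\pm\pi/2$. The function $U(x,t)-U(x^*,t)$ vanishes on the boundary of the half annulus $|\theta|<\pi/2$. A multiple of $r^k\cos(\theta/2)$ is a barrier there. Any two points of a circle are exchanged by such a reflection. Hence the oscillation of $U$ on $\partial B_r$, and so $|U|$, is at most $Cr^k$.

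In both cases the gradient bound follows from rescaled $W^{2,1}_q$ estimates. A subsequence converges as $\delta\to0$, which proves \eqref{back}.

\medskip\noindent{\it Step 2. The dual solution.}
Let $h\in C_c^\infty((B_{1/2}\setminus\{0\})\times(0,T))$ with $|h|\le r^{\kappa-2}$. We construct a solution $U=U_1+U_2$ of $U_t+\mathcal LU=-h$ in which $U_2$ is radial, $\nabla U_2=y(r,t)\,x$, and
\begin{align}\label{dualbd}
\begin{split}
&|U_1|+r|\nabla U_1|\le Cr^\kappa,\\
&|U_2|+|\partial_tU_2|+|y-y_0(t)|\le Cr^{\kappa-2},\qquad|y_0|\le C .
\end{split}
\end{align}
Moreover $y_0=0$ if $a\ne2$, and $U_2=0$ if $a>2$.

If $a>2$, use (A) with $b=a$, $k=\kappa$ and $\Lambda=0$.

Let $a\le2$, and let $\bar h$ be the circular mean of $h$. By (B), and by (A) with $\Lambda=1$, we can solve
\[
(\partial_t+\mathcal L)V_1=-(h-\bar h),\qquad(\partial_t+\mathcal L-r^{-2})V_2=-\bar h,
\]
with the bounds \eqref{back} for $k=\kappa$. Put $U_1=V_1+V_2$ and $h_1=r^{-2}V_2$. It remains to solve $(\partial_t+\mathcal L)U_2=-h_1$. The gain is that $h_1$ is radial and has a controlled derivative: $|h_1|+r|\partial_rh_1|\le Cr^{\kappa-2}$. We first find a radial solution of
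\begin{align}\label{yeq}
y_t+\Delta y-\frac{a-2}r\,y_r=-\frac{\partial_rh_1}r .
\end{align}
If $a<2$, then $(\kappa-2)(\kappa-a)<0$. So (A) gives a solution with $|y|+r|y_r|\le Cr^{\kappa-2}$.

If $a=2$, then \eqref{yeq} is the backward heat equation. Extend its right-hand side by zero outside $B_2$ and use Duhamel's formula in $\mathbb R^2$. Integrating the heat kernel in time, and using $\kappa=2+\eta$, we get in $B_2$
\[
|y|\le C\int_{B_2}|z|^{\eta-2}\log\frac8{|x-z|}\,dz\le C,\qquad|\nabla y|\le C\int_{B_2}\frac{|z|^{\eta-2}}{|x-z|}\,dz\le Cr^{\eta-1}.
\]
In this case put $y_0(t)=y(0,t)$.

In both cases define
\[
U_2(r,t)=\int_t^T\big(ry_r+(2-a)y+h_1\big)(r,s)\,ds .
\]
Equation \eqref{yeq} gives $\partial_rU_2=ry$. Hence $\mathcal LU_2=ry_r+(2-a)y$ and $(\partial_t+\mathcal L)U_2=-h_1$. The bounds \eqref{dualbd} follow.

\medskip\noindent{\it Step 3. Testing.}
For small $\delta$ use the test function
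\[
\zeta=\chi\big[(1-\chi_\delta)U+\chi_\delta\,U_2(\delta,t)\big].
\]
The atom makes no contribution, since either $q=0$ or $U_2=0$. By \eqref{dualbd},
\[
|U-U_2(\delta,t)|+\delta|\nabla U|\le C(\delta^2+\delta^\kappa)\quad\text{for }\delta/2\le r\le\delta .
\]
Therefore $|\zeta_t+\mathcal L\zeta|+r^{-1}|\nabla\zeta|\le C(1+r^{\kappa-2})$ in $B_\delta$. By the integrability assumption, the contribution of $B_\delta$ tends to zero as $\delta\to0$. We obtain
\[
\int_0^T\!\!\int fh=\int_0^T\!\!\int f\,(U\mathcal L\chi+2\nabla\chi\cdot\nabla U)-\int_0^T\!\!\int F\cdot\nabla(\chi U).
\]
The factor multiplying $f$ on the right is bounded and supported in $B_1\setminus B_{1/2}$. Also $\nabla(\chi U)=y_0(t)\,\chi\,x+O(r^{\kappa-1})$. Taking the supremum over $h$ proves Lemma \ref{lem_dual}. \qed

\end{document}
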